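\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Se}{S_{\mathrm{ext}}}
\newcommand{\Dm}{\Delta^{\!-}}
\newcommand{\nm}[1]{[\![#1]\!]}
\newcommand{\fp}{\mathop{\tilde{\prod}}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\PP}{\mathrm{P}}

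\title{Closed formulae for multi-indices coproducts and antipodes,\\ and their optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed formulae for the Butcher-Connes-Kreimer and extraction-contraction coproducts of multi-indices, for ODEs and for singular SPDEs. They are sums with positive product weights and contain no derivation, adjoint map or inner product. We also obtain a cancellation-free formula for the antipode of the first coproduct, in which a determinant replaces the sum over trees. We then show that these formulae cannot be made efficient: computing one coefficient of any of the six maps is \#P-hard, even for unary input. For two of the maps, each coefficient is an explicit multiple of a permanent of binomial coefficients, and its vanishing is decided by linear inequalities. For the other four, deciding non-vanishing is NP-complete.
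\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Regularity Structures \cite{Hai}, the solution of a singular stochastic partial differential equation (SPDE) is described by a local expansion. Its terms can be indexed by decorated trees \cite{BHZ} or, for scalar equations, by the multi-indices of \cite{OSSW}, which only record how often each derivative of the nonlinearity occurs. Two coproducts organise these expansions. The first one, $\Delta$, is of Butcher-Connes-Kreimer type and governs recentring \cite{LOT}. Its antipode $\CA$ gives the inverse in the corresponding group. The second one, $\Dm$, is of extraction-contraction type and governs renormalisation \cite{Li}. For ODEs, they encode composition and substitution of multi-indices $B$-series \cite{BEH}.

Both coproducts are defined by duality, and several works have been devoted to computing them. Zhu, Gao and Manchon \cite{ZGM} treated $\Delta$ for ODEs. The main theorem of Bruned and Hou \cite{BH} covers $\Delta$ and $\Dm$, for ODEs and for SPDEs. It expresses them through symmetry factors and iterated derivations, or the adjoints of these derivations, which remain to be evaluated. In the ODE setting, Foissy \cite{Fo} then described the two coproducts as a double bialgebra and deduced an expression of $\CA$ in terms of $\Dm$ and of a character. In the same setting, Zhu, Li and Gao \cite{ZLG} evaluated the iterated derivation in $\Delta$ as a sum over transport arrays. Aromatic and planar variants are studied in \cite{ZB,YGM}. To our knowledge, the SPDE formulae have not been evaluated and no closed formula is available for the SPDE antipode. Nor was it known how far such formulae can be simplified. Our main theorem answers these three questions.

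\begin{theorem}\label{main}
Consider the six maps $\Delta$, $\Dm$, $\CA$ for ODE and for SPDE multi-indices.
\begin{enumerate}
\item[(i)] The four coproducts are explicit sums over cuts of a multi-index. The weight of a cut is a product of binomial coefficients and inverse factorials.
\item[(ii)] The two antipodes are explicit cancellation-free sums over cuts, with one determinant in each term.
\item[(iii)] For ODEs, each coefficient of $\Delta$ and of $\CA$ is an explicit multiple of one permanent of binomial coefficients. Its vanishing can be decided in polynomial time, and it admits a fully polynomial randomised approximation scheme.
\item[(iv)] For each of the six maps, computing a coefficient is \#P-hard. For each of the four maps not covered by (iii), deciding whether a coefficient is non-zero is NP-complete. Both statements hold for unary input.
\end{enumerate}
\end{theorem}

Let us show what the formulae look like in the simplest case. Write a populated ODE multi-index as $z^\beta=\prod_{j\in J}z_{\mu_j}$, give $\mu_j$ legs to the factor $j$, and set $\nm{z^\beta}=\beta!\,z^\beta$. For a set $C$ of legs and $B\subset J$, let $C_B$ consist of the legs in $C$ that belong to $B$. Let $\zeta_B^C$ be the product of the factors in $B$ after removal of these legs. Then
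\begin{equation}\label{intro}
\begin{aligned}
\Dm\nm{z^\beta}&=\sum_{(\pi,C)}\ \fp_{B\in\pi}\nm{\zeta_B^C}\otimes\nm{\textstyle\prod_{B\in\pi}z_{|C_B|}},\\
\CA\nm{z^\beta}&=\sum_{(\pi,C)}(-1)^{|\pi|}(|\pi|-1)!\ \fp_{B\in\pi}\nm{\zeta_B^C}.
\end{aligned}
\end{equation}
Here $\fp$ is the forest product, $\pi$ is a set partition of $J$, and every $\zeta_B^C$ is required to be populated. For SPDEs the derivations do not commute. A cut then also moves polynomial decorations, and $(|\pi|-1)!$ becomes a determinant times factorials. The precise statements are located as follows.
\begin{itemize}
\item Cuts and their weights: Definition~\ref{cut}.
\item Coproducts, part (i): Theorems~\ref{spdeBCK}, \ref{spdeEC} and Corollary~\ref{odecuts}.
\item Antipodes, part (ii): Theorem~\ref{spdeA} and Corollary~\ref{odecuts}.
\item Permanents, part (iii): Theorem~\ref{odethm} and Corollary~\ref{support}.
\item Optimality, part (iv): Theorems~\ref{sharpP}, \ref{NP}.
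\end{itemize}

Parts (i) and (ii) for SPDEs and part (iv) are the main contributions. The ODE formulae are close to earlier work. Grouping equal terms in our permanent for $\Delta$ gives a sum over transport arrays as in \cite{ZLG}, and the ODE antipode is an evaluated form of the one in \cite{Fo}. We prove them because part (iv) rests on them. The normalisation by $\beta!$ is borrowed from \cite{ZGM}, and the weights of our cuts are those which \cite{BHZ} uses for decorated trees. The determinant comes from the enumeration of multitype trees \cite{BM,CL}. The proof of \#P-hardness uses the power sums and Sidon sets with which Curticapean, Limaye and Srinivasan \cite{CLS} proved VNP-hardness of some monomial symmetric polynomials (see also \cite{BCDJ}). Those results concern algebraic circuits. Here we need hardness at small integer points, and we get it by working modulo small primes.

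The paper is organised as follows. Section~\ref{s2} recalls ODE multi-indices and proves a Leibniz rule for their inner product. Section~\ref{s3} derives the permanent formulae. Section~\ref{s4} recalls SPDE multi-indices, integrates their commutation relation and defines cuts. Section~\ref{s5} evaluates all iterated adjoint maps at once and deduces the two coproducts and the antipode. Section~\ref{s6} contains the hardness results.

\section{ODE multi-indices}\label{s2}

We use the conventions of \cite{BH}. For a scalar equation $y'=f(y)$, the variable $z_k$ stands for $f^{(k)}(y)$. A multi-index is a monomial $z^\beta=\prod_{k\in\N}z_k^{\beta(k)}$, and we set
\[
|\beta|=\sum_k\beta(k),\quad [\beta]=\sum_k(1-k)\beta(k),\quad
\beta!=\prod_k\beta(k)!,\quad S(z^\beta)=\prod_k (k!)^{\beta(k)}.
\]
It is \emph{populated} if $[\beta]=1$. We write $\mathbf M$ for the span of the populated multi-indices and $D$ for the derivation with $Dz_k=z_{k+1}$.

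A \emph{forest} $F=\fp_{i=1}^n z^{\beta_i}$ is a finite multiset of populated multi-indices. The forest product is also written $\odot$, and its unit is the empty forest $\one$. Let $\Se(F)$ be the product of the factorials of the multiplicities in $F$, and put
\[
\beta_F=\beta_1+\dots+\beta_n,\qquad S(F)=\Se(F)\,S(z^{\beta_F}).
\]
The inner products are $\langle z^\alpha,z^\beta\rangle=S(z^\beta)\delta_{\alpha,\beta}$ on all monomials and $\langle F,F'\rangle=S(F)\delta_{F,F'}$ on forests.

We often list the factors of a monomial with repetitions, as $z^\beta=\prod_{j\in J}\zeta_j$ where each $\zeta_j$ is a variable. We then write
\[
\zeta_I=\prod_{j\in I}\zeta_j\quad(I\subset J),\qquad \nm{z^\gamma}=\gamma!\,z^\gamma .
\]
The next lemma uses only that $S$ is multiplicative on monomials, so it will also apply to SPDE multi-indices.

\begin{lemma}\label{leibniz}
For polynomials $P_1,\dots,P_n$, one has
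\[
\langle P_1\cdots P_n,\nm{\zeta_J}\rangle=\sum_{J=J_1\sqcup\dots\sqcup J_n}\ \prod_{i=1}^n\langle P_i,\nm{\zeta_{J_i}}\rangle ,
\]
where the sets $J_i$ are ordered and may be empty. If the $P_i$ are linear forms, this equals $\per(\langle P_i,\zeta_j\rangle)_{i,j}$ when $n=|J|$, and vanishes otherwise.
\end{lemma}
\begin{proof}
For every polynomial $P$, the number $\langle P,\nm{\zeta_I}\rangle$ is the value at $z=0$ of $\big(\prod_{j\in I}S(\zeta_j)\partial_{\zeta_j}\big)P$. The identity is therefore the Leibniz rule. For linear forms, only singletons $J_i$ contribute.
\end{proof}

\section{Closed formulae for ODE multi-indices coproducts}\label{s3}

For a forest $F=\fp_{i=1}^nz^{\beta_i}$ and populated $z^\gamma,z^\alpha$, the two products of \cite{BH} are
\[
F\star_2z^\gamma=z^{\beta_F}D^nz^\gamma,\qquad
F\star_1z^\alpha=\sum_{k_1,\dots,k_n}\Big(\prod_{i=1}^nD^{k_i}z^{\beta_i}\Big)\Big(\prod_{i=1}^n\partial_{z_{k_i}}\Big)z^\alpha ,
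\]
where the second one is taken to be zero unless $n=|\alpha|$. For populated $z^\beta$, the coproducts are determined by
\begin{equation}\label{duality}
\langle F\otimes z^\gamma,\Delta z^\beta\rangle=\langle F\star_2z^\gamma,z^\beta\rangle,\qquad
\langle F\otimes z^\alpha,\Dm z^\beta\rangle=\langle F\star_1z^\alpha,z^\beta\rangle,
\end{equation}
and $\Delta z^\beta$ has the additional term $z^\beta\otimes\one$. Extended multiplicatively, $\Delta$ makes the span of the forests a Hopf algebra \cite{LOT,ZGM}, whose antipode is $\CA$.

For $z^\beta=\prod_{a=1}^mz_{\mu_a}$ and $z^\gamma=\prod_{b=1}^mz_{\lambda_b}$, not necessarily populated, set
\begin{equation}\label{defP}
\PP(\beta,\gamma)=\sum_{\sigma\in\mathfrak S_m}\prod_{b=1}^m\binom{\mu_{\sigma(b)}}{\lambda_b}.
\end{equation}
If $|\beta|\ne|\gamma|$, set $\PP(\beta,\gamma)=0$. When $\gamma=\beta_F$, the indices $b$ fall into $n$ groups, one for each $\beta_i$. Let $k_i(\sigma)$ be the sum of $\mu_{\sigma(b)}-\lambda_b$ over the $i$-th group. We denote by $\PP_\alpha(\beta,F)$ the sum of the non-zero terms of \eqref{defP} for which $\prod_iz_{k_i(\sigma)}=z^\alpha$.

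\begin{proposition}\label{odeprop}
With this notation, one has
\begin{equation}\label{odegen}
\Big\langle\prod_{b=1}^m e^{t_bD}z_{\lambda_b},z^\beta\Big\rangle=\frac{S(z^\gamma)}{\beta!}\sum_{\sigma\in\mathfrak S_m}\prod_{b=1}^m\binom{\mu_{\sigma(b)}}{\lambda_b}t_b^{\mu_{\sigma(b)}-\lambda_b}.
\end{equation}
In particular, if $n=[\gamma]-[\beta]\ge0$, then $\langle D^nz^\gamma,z^\beta\rangle=n!\,S(z^\gamma)\PP(\beta,\gamma)/\beta!$.
\end{proposition}
\begin{proof}
One has $\langle e^{tD}z_\lambda,z_\mu\rangle=\lambda!\binom\mu\lambda t^{\mu-\lambda}$, so \eqref{odegen} follows from Lemma~\ref{leibniz}. For the second claim, take all $t_b$ equal to $t$ and use that $e^{tD}$ is multiplicative. The right-hand side then has degree $\sum_a\mu_a-\sum_b\lambda_b=n$ in $t$.
\end{proof}

\begin{theorem}\label{odethm}
Let $z^\beta,z^\gamma,z^\alpha$ be populated and let $F$ be a forest with $n\ge1$ factors.
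\begin{enumerate}
\item[(a)] The coefficient of $F\otimes z^\gamma$ in $\Delta z^\beta$ vanishes unless $\hat\beta=\beta-\beta_F\ge0$, in which case it is
\[
\frac{n!}{\Se(F)\,\hat\beta!}\,\PP(\hat\beta,\gamma).
\]
\item[(b)] The coefficient of $F\otimes z^\alpha$ in $\Dm z^\beta$ is $\dfrac{\alpha!}{\Se(F)\,\beta!}\,\PP_\alpha(\beta,F)$.
\item[(c)] The coefficient of $F$ in $\CA z^\beta$ is $\dfrac{(-1)^n(n-1)!}{\Se(F)\,\beta!}\,\PP(\beta,\beta_F)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The monomial $z^{\beta_F}$ divides $F\star_2z^\gamma$. By \eqref{duality}, the coefficient is therefore zero unless $\hat\beta\ge0$, and then equals $\langle D^nz^\gamma,z^{\hat\beta}\rangle/(\Se(F)S(z^\gamma))$. Since $[\gamma]-[\hat\beta]=n$, Proposition~\ref{odeprop} applies.

(b) One has $F\star_1z^\alpha=\alpha!\sum_k\prod_iD^{k_i}z^{\beta_i}$, where the sum is over the tuples $k$ with $\prod_iz_{k_i}=z^\alpha$. For these tuples, $\prod_ik_i!=S(z^\alpha)$. In \eqref{odegen}, use one variable $t_i$ for each group and extract the coefficient of $\prod_it_i^{k_i}$. Summing over $k$ gives
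\[
\langle F\star_1z^\alpha,z^\beta\rangle=\alpha!\,S(z^\alpha)S(z^{\beta_F})\PP_\alpha(\beta,F)/\beta!,
\]
and we divide by $S(F)S(z^\alpha)$.

(c) For $X\in\eps\mathbf M[[\eps]]$, let $\chi_X$ be the character with $\chi_X(z^\beta)=\langle X,z^\beta\rangle$. These characters separate linear combinations of forests. The multinomial theorem gives
\begin{equation}\label{power}
\frac{X^n}{n!}=\sum_{F\text{ with $n$ factors}}\frac{\chi_X(F)}{S(F)}z^{\beta_F}.
\end{equation}
Hence $(\chi_Y\otimes\chi_X)\Delta=\chi_Z$ with $Z=Y+\sum_{n\ge0}Y^nD^nX/n!$. It follows that $\chi_X\circ\CA=\chi_Y$, where $Y$ is the solution of
\begin{equation}\label{odefix}
Y=\phi(Y),\qquad \phi(t)=-e^{tD}X .
\end{equation}
Lagrange inversion \cite{Ge} yields
\[
Y=\sum_{n\ge1}\frac1n[t^{n-1}]\phi(t)^n=\sum_{n\ge1}\frac{(-1)^n}{n!}D^{n-1}(X^n).
\]
By \eqref{power}, the required coefficient is $(-1)^n\langle D^{n-1}z^{\beta_F},z^\beta\rangle/S(F)$. As $[\beta_F]-[\beta]=n-1$, we conclude by Proposition~\ref{odeprop}.
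\end{proof}

\begin{corollary}\label{support}
One has $\PP(\beta,\gamma)\neq0$ if and only if $|\beta|=|\gamma|$ and $\sum_{k\ge r}\gamma(k)\le\sum_{k\ge r}\beta(k)$ for all $r$. This decides the vanishing of the coefficients of $\Delta$ and $\CA$. These coefficients also admit a fully polynomial randomised approximation scheme.
\end{corollary}
\begin{proof}
A term of \eqref{defP} is positive exactly when $\lambda_b\le\mu_{\sigma(b)}$ for all $b$, which implies the inequalities. Conversely, if they hold, sort both lists and take $\sigma=\mathrm{id}$. The last claim follows from \cite{JSV}, which provides such a scheme for the permanent of any matrix with non-negative entries.
\end{proof}

For $\Delta$, this criterion amounts to the existence of a lowering multi-index in the sense of \cite{ZLG}.

\begin{example}
Take $z^\beta=z_0^2z_1z_2$, so that $\mu=(0,0,1,2)$ and $\beta!=2$. The table lists all the terms of $\CA z^\beta$.
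\begin{center}
\begin{tabular}{||c c c c||}
\hline
$F$ & $\lambda$ & $\PP(\beta,\beta_F)$ & coefficient\\
\hline\hline
$z_0^2z_1z_2$ & $(0,0,1,2)$ & $2$ & $-1$\\
$z_0\odot z_0^2z_2$ & $(0,0,0,2)$ & $6$ & $3$\\
$z_0\odot z_0z_1^2$ & $(0,0,1,1)$ & $8$ & $4$\\
$z_0z_1\odot z_0z_1$ & $(0,0,1,1)$ & $8$ & $2$\\
$z_0\odot z_0\odot z_0z_1$ & $(0,0,0,1)$ & $18$ & $-9$\\
$z_0^{\odot4}$ & $(0,0,0,0)$ & $24$ & $3$\\
\hline
\end{tabular}
\end{center}
The usual recursion for the antipode, applied to the value of $\Delta z^\beta$ computed in \cite[Sec.~3]{BH}, gives the same numbers.
\end{example}

\section{SPDE multi-indices}\label{s4}

We keep the formalism of \cite{BD,BH}, which describes equations
\[
(\partial_t-\mathcal L)\varphi=\sum_{\mfl\in\mathfrak L}a^\mfl(\varphi,\nabla\varphi,\dots)\,\xi_\mfl
\]
in $d+1$ variables. Here $\mathfrak L$ is a finite set containing $0$. A \emph{letter} is an element $\bn\in\N^{d+1}$. A \emph{word} is a pair $w=(u,v)$, where $u\in\N^{d+1}$ and $v$ is a finite multiset of letters, with multiplicities $v(\bn)$ and cardinality $|v|$. Braces denote multisets of letters and $+$ denotes their union. We set $v!=\prod_\bn v(\bn)!$ and $w!=u!\,v!$.

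Let $R$ be the polynomial algebra in the variables $z_{(\mfl,w)}=z_{(\mfl,u,v)}$. For a monomial $z^\beta$, put
\[
[\beta]=\sum_{\mfl,u,v}(1-|v|)\beta(\mfl,u,v),\qquad S(z^\beta)=\prod_{\mfl,w}(w!)^{\beta(\mfl,w)} .
\]
Populated multi-indices, $\mathbf M$, $|\beta|$, $\beta!$, $\nm{\cdot}$ and the inner product are defined as in Section~\ref{s2}.

The algebra $R$ carries the derivations
\begin{equation}\label{derivations}
\partial_iz_{(\mfl,u,v)}=z_{(\mfl,u+e_i,v)},\qquad
D^{(\bn)}z_{(\mfl,u,v)}=\sum_{\ell\le u,\ \ell\le\bn}\binom u\ell z_{(\mfl,u-\ell,v+\{\bn-\ell\})},
\end{equation}
where $e_0,\dots,e_d$ is the canonical basis. The $\partial_i$ commute with each other, and so do the $D^{(\bn)}$. By \cite[Sec.~4]{BH},
\begin{equation}\label{commute}
D^{(\bn)}\partial^u=\sum_{\ell\le u,\ \ell\le\bn}\binom u\ell\partial^{u-\ell}D^{(\bn-\ell)}.
\end{equation}
We set $D^v=\prod_\bn(D^{(\bn)})^{v(\bn)}$ and $D^w=\partial^uD^v$, so that $z_{(\mfl,w)}=D^wz_{(\mfl,0,\emptyset)}$.

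A \emph{forest} is now a commutative monomial $F=\partial^k\fp_{i=1}^nz^{\beta_i}D^{(\bn_i)}$ in the symbols $\partial_0,\dots,\partial_d$ and $z^\beta D^{(\bn)}$, with $z^\beta$ populated. Its symmetry factor is $S(F)=\Se(F)\prod_iS(z^{\beta_i})$, where $\Se(F)$ is $k!$ times the product of the factorials of the multiplicities of the pairs $(\beta_i,\bn_i)$. Equivalently, for $Q_a\in\mathbf M$,
\begin{equation}\label{forestpair}
\Big\langle F,\partial^{k'}\fp_{a\in V}Q_aD^{(t_a)}\Big\rangle
=k!\,\delta_{k,k'}\sum_{\phi}\prod_{i=1}^n\delta_{\bn_i,t_{\phi(i)}}\langle z^{\beta_i},Q_{\phi(i)}\rangle ,
\end{equation}
where $\phi$ runs over the bijections from $\{1,\dots,n\}$ to $V$. The coproduct $\Dm$ uses \emph{plain} forests $\fp_iz^{\beta_i}$. For these, \eqref{forestpair} holds with $k$, $k'$ and the letters erased.

For indeterminates $x=(x_i)$ and $p=(p_\bn)$, define
\[
T_{x,p}=e^{x\cdot\partial}e^{p\cdot D}=\sum_{w=(u,v)}\frac{x^up^v}{w!}D^w,\qquad
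(\tau_xp)_\mm=\sum_{\ell\in\N^{d+1}}\frac{x^\ell}{\ell!}p_{\mm+\ell},
\]
where $p\cdot D=\sum_\bn p_\bn D^{(\bn)}$. Being a composition of exponentials of derivations, $T_{x,p}\colon R\to R[[x,p]]$ is multiplicative. It sends variables to linear forms. Note also that $\tau_x\tau_y=\tau_{x+y}$.

\begin{proposition}\label{law}
One has $T_{x,p}T_{y,q}=T_{x+y,\,q+\tau_yp}$.
\end{proposition}
\begin{proof}
Multiply \eqref{commute} by $p_\bn y^u/u!$ and sum over $\bn$ and $u$. This gives $(p\cdot D)e^{y\cdot\partial}=e^{y\cdot\partial}(\tau_yp\cdot D)$, hence $e^{p\cdot D}e^{y\cdot\partial}=e^{y\cdot\partial}e^{\tau_yp\cdot D}$. The claim follows because each of the two families of derivations is commutative.
\end{proof}

Write $z^\beta=\prod_{j\in J}\zeta_j$ with $\zeta_j=z_{(\mfl_j,u_j,v_j)}$. We attach to $j$ a set $E_j$ of $|v_j|$ \emph{legs}, each leg $f$ carrying a letter $\mm_f$, in such a way that $v_j=\{\mm_f:f\in E_j\}$. The sets $E_j$ are disjoint.

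\begin{definition}\label{cut}
A \emph{cut} of $I\subset J$ is a triple $c=(C,\ell,k)$, where $C\subset\bigsqcup_{j\in I}E_j$, $\ell\colon C\to\N^{d+1}$, and $k\colon I\to\N^{d+1}$ satisfies $k_j\le u_j$. Its \emph{weight} and its \emph{word} $w(c)=(u(c),v(c))$ are given by
\[
\omega(c)=\prod_{j\in I}\binom{u_j}{k_j}\prod_{f\in C}\frac1{\ell_f!},\qquad
u(c)=\sum_{j\in I}k_j,\qquad v(c)=\{\mm_f+\ell_f:f\in C\}.
\]
The cut turns $\zeta_j$ into $\zeta_j^c=z_{(\mfl_j,u_j',v_j')}$, where
\[
u_j'=u_j-k_j+\sum_{f\in C\cap E_j}\ell_f,\qquad v_j'=\{\mm_f:f\in E_j\setminus C\}.
\]
For $B\subset I$, we write $\zeta_B^c=\prod_{j\in B}\zeta_j^c$ and denote by $c_B$ the restriction of $c$ to $B$. A \emph{splitting} of $z^\beta$ is a pair $(\pi,c)$, where $\pi$ is a set partition of $J$ and $c$ is a cut of $J$ such that $\zeta_B^c$ is populated for every $B\in\pi$.
\end{definition}

Removing a leg increases $[\,\cdot\,]$ by one. A splitting of a populated multi-index therefore has $|C|=|\pi|-1$.

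\section{Closed formulae for SPDE multi-indices coproducts}\label{s5}

For a forest and for a plain forest respectively, the products of \cite{BH} are
\begin{align*}
\partial^k\fp_{i=1}^nz^{\beta_i}D^{(\bn_i)}\star_2z^\gamma&=\Big(\prod_{i=1}^nz^{\beta_i}\Big)\,\partial^k\prod_{i=1}^nD^{(\bn_i)}z^\gamma,\\
\fp_{i=1}^nz^{\beta_i}\star_1z^\alpha&=\sum_{w_1,\dots,w_n}\Big(\prod_{i=1}^nD^{w_i}z^{\beta_i}\Big)\Big(\prod_{i=1}^n\partial_{z_{(0,w_i)}}\Big)z^\alpha .
\end{align*}
In the second line, $z^\alpha$ contains only variables with $\mfl=0$, and the product is zero unless $n=|\alpha|$. The identities \eqref{duality} define $\Delta z^\beta$ and $\Dm z^\beta$ as formal series. In \cite{BH}, a term $z^\beta\otimes\one$ is added to $\Delta z^\beta$ by convention. We leave it out, since its role is played by the last sum in \eqref{deltaplus} below.

The adjoint maps computed in \cite{BH} have coefficients that depend on the monomial on which they act, and they must be applied one after another. The next proposition evaluates the adjoint of every $D^w$ in one step.

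\begin{proposition}\label{adjoint}
For every $P\in R$, every word $w$ and every $I\subset J$,
\begin{equation}\label{adj}
\frac1{w!}\langle D^wP,\nm{\zeta_I}\rangle=\sum_{\substack{c\text{ cut of }I\\ w(c)=w}}\omega(c)\,\langle P,\nm{\zeta_I^c}\rangle .
\end{equation}
\end{proposition}
\begin{proof}
The sum is finite because $w$ bounds the $\ell_f$. We prove the equivalent identity
\begin{equation}\label{adjgen}
\langle T_{x,p}P,\nm{\zeta_I}\rangle=\sum_{c}\omega(c)\,x^{u(c)}p^{v(c)}\langle P,\nm{\zeta_I^c}\rangle .
\end{equation}
Suppose first that $I=\{j\}$. Among monomials $P$, only the variables $z_{(\mfl_j,w')}$ contribute to either side. We may thus take for $P$ their generating series $T_{y,q}z_{(\mfl_j,0,\emptyset)}$, which satisfies $\langle P,z_{(\mfl_j,u,v)}\rangle=y^uq^v$. By Proposition~\ref{law}, the left-hand side of \eqref{adjgen} is
\[
(x+y)^{u_j}\prod_{f\in E_j}\Big(q_{\mm_f}+\sum_{\ell}\frac{y^\ell}{\ell!}\,p_{\mm_f+\ell}\Big).
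\]
Expand this product. Let $k_j$ be the exponent of $x$, let $C$ be the set of legs for which a variable $p$ is chosen, and let $\ell_f$ be the index chosen for $f\in C$. The result is $\sum_c\omega(c)x^{u(c)}p^{v(c)}y^{u_j'}q^{v_j'}$, which is the right-hand side.

For general $I$, let $P=\prod_b\eta_b$ be a product of variables. Both sides vanish unless $P$ has $|I|$ factors. In that case, Lemma~\ref{leibniz} identifies them with
\[
\per\big(\langle T_{x,p}\eta_b,\zeta_j\rangle\big)_{b,j}
\qquad\text{and}\qquad
\sum_c\omega(c)\,x^{u(c)}p^{v(c)}\per\big(\langle\eta_b,\zeta_j^c\rangle\big)_{b,j}.
\]
A cut of $I$ is an arbitrary family of cuts of its singletons, and $\omega(c)x^{u(c)}p^{v(c)}$ factorises accordingly. Since the permanent is linear in each column, the first case concludes the proof.
\end{proof}

\begin{theorem}\label{spdeBCK}
For every populated SPDE multi-index $z^\beta=\zeta_J$,
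\begin{equation}\label{formulaBCK}
\Delta\nm{z^\beta}=\sum_{I\subset J}\ \sum_{c=(C,\ell,k)}\ \sum_{(I_f)_{f\in C}}\omega(c)\ \partial^{u(c)}\fp_{f\in C}\nm{\zeta_{I_f}}D^{(\mm_f+\ell_f)}\otimes\nm{\zeta_I^c}.
\end{equation}
Here $c$ runs over the cuts of $I$, and $(I_f)$ runs over the decompositions $J\setminus I=\bigsqcup_{f\in C}I_f$ in which every $\zeta_{I_f}$ is populated.
\end{theorem}
\begin{proof}
In each term, $[\,\cdot\,]$ takes the value $1-|C|$ on $\zeta_I$, so $\zeta_I^c$ is populated. A given forest occurs finitely many times, because its letters bound the $\ell_f$.

Let $F=\partial^u\fp_{i=1}^nz^{\beta_i}D^{(\bn_i)}$ and $v=\{\bn_1,\dots,\bn_n\}$. Lemma~\ref{leibniz} and Proposition~\ref{adjoint} give
\[
\langle F\star_2z^\gamma,\nm{z^\beta}\rangle
=\sum_{J=I\sqcup J_1\sqcup\dots\sqcup J_n}\ \sum_{\substack{c\text{ cut of }I\\ w(c)=(u,v)}}u!\,v!\,\omega(c)\,\langle z^\gamma,\nm{\zeta_I^c}\rangle\prod_{i=1}^n\langle z^{\beta_i},\nm{\zeta_{J_i}}\rangle .
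\]
Only populated $\zeta_{J_i}$ contribute. Consider the bijections $\phi\colon\{1,\dots,n\}\to C$ with $\bn_i=\mm_{\phi(i)}+\ell_{\phi(i)}$ for all $i$. There are $v!$ of them if $v(c)=v$, and none otherwise. Replace the factor $v!$ by a sum over these bijections and set $I_{\phi(i)}=J_i$. By \eqref{forestpair}, we obtain the inner product of $F\otimes z^\gamma$ with the right-hand side of \eqref{formulaBCK}.
\end{proof}

\begin{theorem}\label{spdeEC}
For every populated SPDE multi-index $z^\beta=\zeta_J$,
\begin{equation}\label{formulaEC}
\Dm\nm{z^\beta}=\sum_{(\pi,c)}\omega(c)\ \fp_{B\in\pi}\nm{\zeta_B^c}\otimes\nm{\textstyle\prod_{B\in\pi}z_{(0,w(c_B))}},
\end{equation}
where $(\pi,c)$ runs over the splittings of $z^\beta$.
\end{theorem}
\begin{proof}
The monomial on the right of the tensor sign is populated since $|C|=|\pi|-1$. Its letters bound the $\ell_f$, so it occurs finitely many times. Let $F=\fp_{i=1}^nz^{\beta_i}$. Both sides are orthogonal to $F\otimes z^\alpha$ unless $n=|\alpha|$. If $n=|\alpha|$, then
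\[
\Big(\prod_{i=1}^nw_i!\,\partial_{z_{(0,w_i)}}\Big)z^\alpha=\langle z^\alpha,\nm{\textstyle\prod_iz_{(0,w_i)}}\rangle .
\]
Together with Lemma~\ref{leibniz} and Proposition~\ref{adjoint}, this gives
\[
\langle F\star_1z^\alpha,\nm{z^\beta}\rangle
=\sum_{J=J_1\sqcup\dots\sqcup J_n}\ \sum_{c\text{ cut of }J}\omega(c)\,\langle z^\alpha,\nm{{\textstyle\prod_i}z_{(0,w(c_{J_i}))}}\rangle\prod_{i=1}^n\langle z^{\beta_i},\nm{\zeta_{J_i}^c}\rangle .
\]
In a non-zero term each $\zeta_{J_i}^c$ is populated, so each $J_i$ is non-empty. The sum is therefore over the splittings $(\pi,c)$ and the bijections from $\{1,\dots,n\}$ to $\pi$. We conclude by \eqref{forestpair} for plain forests.
\end{proof}

We now turn to the antipode. The map $\Delta$ induces a multiplicative coproduct on forests, by the same rule as for decorated trees in \cite{BHZ}. The $\partial_i$ are primitive, and
\begin{equation}\label{deltaplus}
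\Delta(z^\beta D^{(\bn)})=(\Delta z^\beta)D^{(\bn)}+\sum_{\ell\in\N^{d+1}}z^\beta D^{(\bn+\ell)}\otimes\frac{\partial^\ell}{\ell!},
\end{equation}
where $D^{(\bn)}$ is appended to the right tensor factor in the first term.

We handle the infinite sums through characters. Let $\mathcal G$ be the set of pairs $g=(h,X)$ with $h\in\eps\R^{d+1}[[\eps]]$ and $X=(X_\bn)\in\eps\big(\bigoplus_\bn\mathbf M\big)[[\eps]]$. For $g\in\mathcal G$, put
\[
\chi_g\Big(\partial^k\fp_iz^{\beta_i}D^{(\bn_i)}\Big)=h^k\prod_i\langle X_{\bn_i},z^{\beta_i}\rangle,\qquad
\Gamma_gP=\sum_{w=(u,v)}\frac{h^uX^v}{w!}D^wP .
\]
Modulo any power of $\eps$, the character $\chi_g$ vanishes on all but finitely many forests. It can thus be evaluated on any formal series of forests. Taking $g$ linear in $\eps$ shows that these values determine the series. For $P\in\mathbf M$, the multinomial theorem gives
\begin{equation}\label{gamma}
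\Gamma_gP=\sum_F\frac{\chi_g(F)}{S(F)}\,F\star_2P\ \in\mathbf M[[\eps]].
\end{equation}

\begin{proposition}\label{group}
For $g=(h,X)$ and $g'=(h',X')$, set $gg'=(h+h',\Gamma_gX'+\tau_{h'}X)$. Then $\mathcal G$ is a group, and
\[
\Gamma_g\Gamma_{g'}=\Gamma_{gg'},\qquad(\chi_g\otimes\chi_{g'})\Delta=\chi_{gg'}.
\]
Moreover $g^{-1}=(-h,e^{-h\cdot\partial}Y)$, where $Y$ is the unique solution of
\begin{equation}\label{fix}
Y_\bn=-\sum_v\frac{Y^v}{v!}D^v\tilde X_\bn,\qquad\tilde X=\tau_{-h}X .
\end{equation}
\end{proposition}
\begin{proof}
The map $\Gamma_g$ is $T_{x,p}$ followed by the substitution $(x,p)=(h,X)$, so it is multiplicative. Hence $\Gamma_g\Gamma_{g'}P$ is $T_{x,p}T_{y,q}P$ evaluated at $(x,p,y,q)=(h,X,h',\Gamma_gX')$. By Proposition~\ref{law}, this is $\Gamma_{gg'}P$. The identity for the characters follows on generators from \eqref{duality}, \eqref{deltaplus} and \eqref{gamma}.

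The product is associative, since $(gg')g''$ and $g(g'g'')$ both have second component
\[
\Gamma_g\Gamma_{g'}X''+\tau_{h''}\Gamma_gX'+\tau_{h'+h''}X .
\]
Its unit is $(0,0)$. As $\eps$ divides $\tilde X$, equation \eqref{fix} is solved uniquely order by order in $\eps$. It states that $(0,Y)(0,\tilde X)=(0,0)$. Since $g=(0,\tilde X)(h,0)$, the element $(-h,0)(0,Y)=(-h,e^{-h\cdot\partial}Y)$ is a left inverse of $g$. A monoid in which every element has a left inverse is a group.
\end{proof}

The antipode of \eqref{deltaplus} is thus the multiplicative map $\CA$, with values in formal series of forests, characterised by $\chi_g\circ\CA=\chi_{g^{-1}}$ for all $g\in\mathcal G$. To compute it, we need a count of multitype trees of the kind found in \cite{BM,CL}. We include a proof of the version that we use.

\begin{lemma}\label{count}
Let $V$ be a non-empty finite set. Let $C$ be a set of $|V|-1$ legs, each with an owner $o(f)\in V$, and let $f_0$ be a further leg without owner. Suppose that the elements of $V$ and the legs have types, and that each type $\mm$ occurs the same number $n_\mm\ge1$ of times in $V$ and in $C\cup\{f_0\}$. Define a matrix indexed by the types by
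\[
L_{\mm,\mm'}=n_\mm\delta_{\mm,\mm'}-\#\{f\in C:\ f\text{ has type }\mm,\ o(f)\text{ has type }\mm'\}.
\]
Then the number of type-preserving bijections $\phi\colon V\to C\cup\{f_0\}$ for which the partial map $o\circ\phi$ has no cycle is
\begin{equation}\label{det}
N=\det L\ \prod_\mm(n_\mm-1)!\,.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being clear. Let $|V|\ge2$, and let $\delta_\mm$ denote the unit row vectors. Row $\mm$ of $L$ is the sum of vectors $\rho_f$ over the legs $f$ of type $\mm$. Here $\rho_f=\delta_\mm-\delta_{\mm'}$ if $o(f)$ has type $\mm'$, and $\rho_f=\delta_\mm$ if $f=f_0$.

Since $|C|<|V|$, some $B\in V$ owns no leg. Let $\mm$ be its type. An acyclic $\phi$ cannot send $B$ to $f_0$, for $o\circ\phi$ would then map $V\setminus\{B\}$ into itself. The required number is therefore the sum, over $f\in C$ of type $\mm$, of the same number for the configuration with $B$ and $f$ deleted.

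Suppose that $n_\mm\ge2$. The smaller configuration has the matrix $L^f$ obtained by subtracting $\rho_f$ from row $\mm$. If $f_0$ has type $\mm$, then all rows of $L^{f_0}$ sum to zero, so $\det L^{f_0}=0$. We may thus sum over all $n_\mm$ legs of type $\mm$. Linearity in row $\mm$ gives $\sum_f\det L^f=(n_\mm-1)\det L$, and \eqref{det} follows.

Suppose that $n_\mm=1$. Column $\mm$ of $L$ is then the $\mm$-th unit vector, so $\det L$ is the minor obtained by deleting row and column $\mm$. If the leg of type $\mm$ lies in $C$, this is the determinant of the smaller configuration. If it is $f_0$, the rows of the minor sum to zero, and both the count and \eqref{det} vanish.
\end{proof}

Let $(\pi,c)$ be a splitting of $z^\beta$, let $\bn$ be a letter, and let $t\colon\pi\to\N^{d+1}$ satisfy
\begin{equation}\label{types}
\{t_B:B\in\pi\}=v(c)+\{\bn\}.
\end{equation}
Take $V=\pi$, each leg of $C$ being owned by its block. Give the type $t_B$ to $B$, the type $\mm_f+\ell_f$ to $f\in C$, and the type $\bn$ to $f_0$. We denote the resulting number \eqref{det} by $N_\bn(\pi,c,t)$.

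\begin{theorem}\label{spdeA}
One has $\CA\partial_i=-\partial_i$ and, for every populated SPDE multi-index $z^\beta=\zeta_J$,
\begin{equation}\label{formulaA}
\CA\big(\nm{z^\beta}D^{(\bn)}\big)=\sum_{(\pi,c)}\sum_{t,r}(-1)^{|\pi|}\frac{\omega(c)N_\bn(\pi,c,t)}{\prod_{B}r_B!}\,(-\partial)^{u(c)+\sum_Br_B}\fp_{B\in\pi}\nm{\zeta_B^c}D^{(t_B+r_B)}.
\end{equation}
Here $(\pi,c)$ runs over the splittings of $z^\beta$, the map $t$ satisfies \eqref{types}, and $r\colon\pi\to\N^{d+1}$ is arbitrary. Each forest occurs finitely many times, and no cancellation takes place.
\end{theorem}
\begin{proof}
The value of $\CA\partial_i$ is read from Proposition~\ref{group}. The solution of \eqref{fix} is
\begin{equation}\label{trees}
Y_\bn=\sum_{m\ge1}\frac{(-1)^m}{m!}\sum_{(T,t)}\ \prod_{i=1}^mD^{v_i^T}\tilde X_{t_i}.
\end{equation}
Here $T$ is a rooted tree on $\{1,\dots,m\}$, the map $t$ gives a letter to each vertex, the root has the letter $\bn$, and $v_i^T$ is the multiset of the letters of the children of $i$. Indeed, decomposing a labelled tree into its root and the set of its $s$ branches shows that the series \eqref{trees} satisfy
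\[
Y_\bn=-\sum_{s\ge0}\frac1{s!}\sum_{\bn_1,\dots,\bn_s}Y_{\bn_1}\cdots Y_{\bn_s}\,D^{(\bn_1)}\cdots D^{(\bn_s)}\tilde X_\bn ,
\]
which is \eqref{fix}.

We have to compute $\chi_{g^{-1}}(\nm{z^\beta}D^{(\bn)})=\langle e^{-h\cdot\partial}Y_\bn,\nm{z^\beta}\rangle$. Apply the multiplicative map $e^{-h\cdot\partial}$ to \eqref{trees} and use Lemma~\ref{leibniz}. By Proposition~\ref{adjoint}, the $i$-th factor paired with $\nm{\zeta_{J_i}}$ gives
\[
v_i^T!\sum_{\substack{c_i\text{ cut of }J_i\\ v(c_i)=v_i^T}}\omega(c_i)\,(-h)^{u(c_i)}\langle\tilde X_{t_i},\nm{\zeta_{J_i}^{c_i}}\rangle .
\]
Only populated $\zeta_{J_i}^{c_i}$ contribute. The $J_i$ and the $c_i$ therefore form a splitting $(\pi,c)$, and the factor $1/m!$ removes the numbering of its blocks. The conditions $v(c_i)=v_i^T$ force \eqref{types}.

Fix $(\pi,c,t)$. For a tree $T$ satisfying these conditions, $\prod_iv_i^T!$ is the number of ways to match the children of each block with its cut legs, preserving types. A tree together with such matchings is the same thing as a bijection $\phi$ of Lemma~\ref{count}: the root is sent to $f_0$, and $o\circ\phi$ is the parent map. Consequently,
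\[
\langle e^{-h\cdot\partial}Y_\bn,\nm{z^\beta}\rangle=\sum_{(\pi,c)}\sum_t(-1)^{|\pi|}\omega(c)N_\bn(\pi,c,t)\,(-h)^{u(c)}\prod_{B\in\pi}\langle\tilde X_{t_B},\nm{\zeta_B^c}\rangle .
\]
Since $\tilde X_{t_B}=\sum_{r_B}(-h)^{r_B}X_{t_B+r_B}/r_B!$, this is the value of $\chi_g$ on the right-hand side of \eqref{formulaA}.

Finally, the letters of a forest bound $t$, $r$ and $\ell$, which gives finiteness. By Lemma~\ref{count}, $N_\bn(\pi,c,t)\ge0$. All non-zero contributions to a forest $\partial^k\fp_{i=1}^nz^{\beta_i}D^{(\bn_i)}$ thus have the sign $(-1)^{n+|k|}$.
\end{proof}

\begin{example}
Put $\theta_u=z_{(0,u,\emptyset)}$ and $\eta_\mm=z_{(0,0,\{\mm\})}$. The multi-index $\theta_0\eta_\mm$ has a single leg, and cutting it turns $\eta_\mm$ into some $\theta_\ell$. The three theorems give
\begin{align*}
\Delta(\theta_0\eta_\mm)&=\one\otimes\theta_0\eta_\mm+\sum_\ell\frac1{\ell!}\,\theta_0D^{(\mm+\ell)}\otimes\theta_\ell,\\
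\Dm(\theta_0\eta_\mm)&=\theta_0\eta_\mm\otimes\theta_0+\sum_\ell\frac1{\ell!}\,\theta_0\odot\theta_\ell\otimes\theta_0\eta_{\mm+\ell},\\
\CA(\theta_0\eta_\mm D^{(\bn)})&=-\sum_r\frac{(-\partial)^r}{r!}\theta_0\eta_\mm D^{(\bn+r)}
+\sum_{\ell,r,r'}\frac{(-\partial)^{r+r'}}{\ell!\,r!\,r'!}\,\theta_\ell D^{(\bn+r)}\odot\theta_0D^{(\mm+\ell+r')}.
\end{align*}
When $\mm+\ell\neq\bn$, condition \eqref{types} also allows the two types to be exchanged. The matrix $L$ then has a zero row, so that term is absent.
\end{example}

We identify the ODE variable $z_k$ with $z_{(0,0,v)}$, where $v$ consists of $k$ copies of the letter $\bz$. For $\Delta$ and $\CA$, we identify an ODE forest $\fp_iz^{\beta_i}$ with $\fp_iz^{\beta_i}D^{(\bz)}$.

\begin{corollary}\label{odecuts}
Apart from the term $z^\beta\otimes\one$, the coefficients of the three ODE maps are coefficients of the corresponding SPDE maps. The ODE maps are obtained from \eqref{formulaBCK}, \eqref{formulaEC} and \eqref{formulaA} by keeping the terms with $\ell=0$ and $r=0$. In particular, \eqref{intro} holds.
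\end{corollary}
\begin{proof}
On ODE variables, $D^{(\bz)}$ acts as $D$ and the symmetry factors agree. This proves the first claim for the coproducts. If $h=0$ and the only non-zero component of $X$ is an ODE series $X_\bz$, then \eqref{fix} reduces to \eqref{odefix}. This proves it for the antipode. For an ODE multi-index, all $k_j$ vanish, and a term contains a non-zero letter unless $\ell=0$ and $r=0$. In the remaining terms, $\omega(c)=1$ and there is only one type. Thus $L=(1)$ and $N_\bz(\pi,c,t)=(|\pi|-1)!$.
\end{proof}

\section{Optimality of the formulae}\label{s6}

One may hope to sum the above formulae further, and to get each coefficient as a product of factorials or as one determinant of polynomial size. We show that this would put \#P in polynomial time. The parameters $d\ge0$ and $\mathfrak L$ are fixed and arbitrary. The input consists of the argument of one of the maps and of the basis element whose coefficient is wanted. Monomials, multisets and forests are written as lists with repetitions, and all integers are written in unary. By \#P-hardness we mean hardness under polynomial-time Turing reductions.

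We rely on two classical results.
\begin{itemize}
\item Counting the perfect matchings of a graph is \#P-complete \cite{Va}.
\item The problem \textsc{3-Partition} is NP-complete for unary input \cite{GJ}. One is given positive integers $a_1,\dots,a_{3m}$ and $b$, with $b/4<a_j<b/2$ and $\sum_ja_j=mb$. One asks whether the $a_j$ can be grouped into $m$ triples of sum $b$.
\end{itemize}

For lists $\lambda=(\lambda_1,\dots,\lambda_s)$ and $x=(x_1,\dots,x_M)$ of positive integers, with sums $|\lambda|$ and $|x|$, set
\[
Q_\lambda(x)=\sum_\sigma\prod_{i=1}^s\binom{x_{\sigma(i)}}{\lambda_i},\qquad
W_\lambda(x)=\sum_\sigma\prod_{i=1}^sx_{\sigma(i)}^{\lambda_i},
\]
where $\sigma$ runs over the injections from $\{1,\dots,s\}$ to $\{1,\dots,M\}$.

\begin{proposition}\label{Qhard}
Computing $Q_\lambda(x)$ from $\lambda$ and $x$ given in unary is \#P-hard.
\end{proposition}
\begin{proof}
The function $t\mapsto Q_\lambda(tx)$ is a polynomial of degree at most $|\lambda|$, in which $t^{|\lambda|}$ has the coefficient $W_\lambda(x)/\prod_i\lambda_i!$. By interpolation at $t=1,\dots,|\lambda|+1$, it suffices to prove that $W$ is \#P-hard. M\"obius inversion on the set partitions $\pi$ of $\{1,\dots,s\}$ gives
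\begin{equation}\label{mobius}
W_\lambda(x)=\sum_\pi\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\ \psi_{\lambda(B)}(x),
\end{equation}
where $\lambda(B)=\sum_{i\in B}\lambda_i$ and $\psi_k(x)=\sum_jx_j^k$.

Let $G$ be a simple graph on $\{1,\dots,s\}$ with edge set $E$, and choose
\[
\lambda_i=7s^3+2si^2+i .
\]
Then $7s^3<\lambda_i\le10s^3$, so $\lambda(B)$ lies in $(14s^3,20s^3]$ exactly when $|B|=2$. If $B=\{i,j\}$, the residue of $\lambda(B)$ modulo $2s$ is $i+j$. Hence $\lambda(B)$ determines $i+j$ and $i^2+j^2$, and therefore $B$. We have shown that
\begin{equation}\label{sidon}
\lambda(B)=\lambda(B')\text{ and }B'\in E\quad\Longrightarrow\quad B=B'.
\end{equation}

Let $q>|\lambda|$ be a prime. For $1\le a\le q-1$, define $c_a\in\{0,\dots,q-1\}$ by
\[
c_a\equiv\sum_{B'\in E}a^{-\lambda(B')}\pmod q .
\]
Let $x$ be the list in which each $a$ is repeated $c_a$ times, so that $|x|\le q^3$. For $1\le k,k'\le q-1$, one has $\sum_{a=1}^{q-1}a^{k-k'}\equiv-\delta_{k,k'}\pmod q$. By \eqref{sidon}, every non-empty $B$ thus satisfies
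\[
\psi_{\lambda(B)}(x)\equiv\begin{cases}-1&\text{if }B\in E,\\ 0&\text{otherwise}\end{cases}\pmod q .
\]
Modulo $q$, only the perfect matchings of $G$ survive in \eqref{mobius}, and each of them contributes $1$. So $W_\lambda(x)$ is congruent to their number, which is at most $s^s$.

Repeat the construction for the $s$ smallest primes $q>|\lambda|$. By Chebyshev's estimates, they are bounded by a polynomial in $s$. Their product exceeds $s^s$, so the Chinese remainder theorem recovers the number of perfect matchings.
\end{proof}

\begin{theorem}\label{sharpP}
For each of $\Delta$, $\Dm$ and $\CA$, for ODE and for SPDE multi-indices, computing a coefficient is \#P-hard.
\end{theorem}
\begin{proof}
By Corollary~\ref{odecuts}, it is enough to treat ODEs. Let $\lambda$ and $x$ be as above and put $n=|x|-|\lambda|$. If $n\le0$, then $Q_\lambda(x)$ vanishes unless $x$ is a rearrangement of $\lambda$, in which case it is the product of the factorials of the multiplicities. Assume that $n\ge1$. Put $K=|x|+1$ and $m=K+|\lambda|+1$, and define
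\[
z^\gamma=z_Kz_0^{m-s-1}\prod_{i=1}^sz_{\lambda_i},\qquad
z^{\hat\beta}=z_Kz_0^{m-M-1}\prod_{j=1}^Mz_{x_j},\qquad z^\beta=z_0^nz^{\hat\beta}.
\]
Both $z^\gamma$ and $z^\beta$ are populated and have polynomial size. In a non-zero term of $\PP(\hat\beta,\gamma)$, the index $K$ is matched with $K$, and each $\lambda_i$ is matched with some $x_j$. The zeros of $\gamma$ are matched arbitrarily with the remaining indices. The same argument applies to the forest $F=z^\gamma\odot z_0^{\odot n}$, and we get
\[
\PP(\hat\beta,\gamma)=(m-s-1)!\,Q_\lambda(x),\qquad \PP(\beta,\beta_F)=(m+n-s-1)!\,Q_\lambda(x).
\]
By Theorem~\ref{odethm}, the coefficient of $z_0^{\odot n}\otimes z^\gamma$ in $\Delta z^\beta$ and that of $F$ in $\CA z^\beta$ are explicit non-zero multiples of $Q_\lambda(x)$. Finally,
\[
F\star_1(z_nz_0^n)=n!\,\big(z_0^nD^nz^\gamma+n\,z_nz_0^{n-1}z^\gamma\big).
\]
The second term is a known monomial. The coefficient of $F\otimes z_nz_0^n$ in $\Dm z^\beta$ therefore determines $\langle D^nz^\gamma,z^{\hat\beta}\rangle$, and hence $Q_\lambda(x)$. We conclude by Proposition~\ref{Qhard}.
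\end{proof}

The last theorem separates the two maps of Corollary~\ref{support} from the other four.

\begin{theorem}\label{NP}
Deciding whether a coefficient is non-zero is NP-complete for the ODE coproduct $\Dm$ and for the SPDE maps $\Delta$, $\Dm$ and $\CA$.
\end{theorem}
\begin{proof}
The formulae \eqref{formulaBCK}, \eqref{formulaEC} and \eqref{formulaA} have no cancellation. A coefficient is therefore non-zero exactly when one non-zero term contributes to it. The index of such a term has polynomial size, since the letters of the input bound $\ell$, $t$ and $r$. It can be checked in polynomial time, the determinant included. So the four problems belong to NP.

For hardness, take an instance of \textsc{3-Partition}. Multiplying $b$ and the $a_j$ by $5$, we may assume that $b\ge5$. Then $1\le a_j<b-2$.

\emph{The coproducts $\Dm$.} Put $M=m(b-3)+1$ and
\[
F=(z_0z_1^2)^{\odot m}\odot z_0^{\odot M},\qquad z^\alpha=z_{b-2}^mz_0^M,\qquad z^\beta=z_0^M\prod_{j=1}^{3m}z_{a_j}.
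\]
Both $z^\alpha$ and $z^\beta$ are populated. Inserting $z_0$ at a variable $z_{b-2}$ produces a factor $z_{b-2}$, which does not divide $z^\beta$. Hence $z^\beta$ occurs in $F\star_1z^\alpha$ if and only if $\prod_jz_{a_j}$ occurs in $\big(D^{b-2}(z_0z_1^2)\big)^m$. The polynomial $D^{b-2}(z_0z_1^2)$ has non-negative coefficients. Its monomials have the form $z_iz_jz_k$ with $i+j+k=b$, and all those with $i,j,k\ge1$ occur. The coefficient of $F\otimes z^\alpha$ in $\Dm z^\beta$ is thus non-zero exactly when the instance has a solution. Corollary~\ref{odecuts} transfers this to SPDEs.

\emph{The SPDE coproduct $\Delta$.} Put $\theta=z_{(0,be_0,\emptyset)}$ and
\[
F=\fp_{j=1}^{3m}z_0D^{(a_je_0)},\qquad z^\gamma=\theta^mz_m,\qquad z^\beta=z_0^{3m}z_3^mz_m .
\]
Both $z^\gamma$ and $z^\beta$ are populated. The coefficient of $F\otimes z^\gamma$ in $\Delta z^\beta$ is non-zero if and only if $z_3^mz_m$ occurs in $\prod_jD^{(a_je_0)}z^\gamma$. Distribute the derivations among the factors of $z^\gamma$. By \eqref{derivations}, all the resulting coefficients are non-negative. No derivation may act on $z_m$, because it would create a non-zero letter. If a copy of $\theta$ receives the derivations indexed by a set $H$, it produces the variables
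\[
z_{(0,u,v)},\qquad u=\Big(b-\sum_{j\in H}\ell_j\Big)e_0,\qquad v=\{(a_j-\ell_j)e_0:j\in H\},
\]
with $0\le\ell_j\le a_j$ and $\sum_{j\in H}\ell_j\le b$. The variable $z_3$ is among them exactly when $|H|=3$ and $\sum_{j\in H}a_j=b$. So this coefficient, too, is non-zero exactly when the instance has a solution.

\emph{The SPDE antipode.} Keep the last choice of $F$, $z^\gamma$ and $z^\beta$. Consider the coefficient of $z^\gamma D^{(\bz)}\odot F$ in $\CA(z^\beta D^{(\bz)})$. By \eqref{trees} with $h=0$, it is a non-zero multiple of a sum over the trees whose vertices are the factors of this forest and whose root has the letter $\bz$. The root must be $z^\gamma D^{(\bz)}$. If another vertex has a child, some $D^{(a_je_0)}$ acts on $z_0$ and creates a non-zero letter, so the tree contributes nothing. The only remaining tree has all other vertices attached to the root, and it contributes $\langle F\star_2z^\gamma,z^\beta\rangle$. The claim follows from the previous case.
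\end{proof}

\begin{remark}
The permanent of a matrix with non-negative entries is non-zero exactly when a certain bipartite graph has a perfect matching, and this can be tested in polynomial time. Unless $\mathrm P=\mathrm{NP}$, the coefficients of the four maps of Theorem~\ref{NP} are therefore not non-zero multiples of permanents of non-negative matrices computable in polynomial time. In this sense, part (iii) of Theorem~\ref{main} cannot be extended to any of them.
\end{remark}

\begin{remark}
These lower bounds concern the worst case over all multi-indices, with no truncation by degree. If only $z_0,\dots,z_K$ occur for a fixed $K$, as for an ODE with polynomial nonlinearity, the terms of \eqref{defP} can be grouped into polynomially many arrays of size $(K+1)\times(K+1)$. The permanent is then computable in polynomial time.
\end{remark}

\end{document}
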